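\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand*{\KK}{\mathrm{KK}}
\newcommand*{\RKK}{\mathrm{RKK}}
\newcommand*{\K}{\mathrm{K}}
\newcommand*{\Ktop}{\mathrm{K}^{\mathrm{top}}}
\newcommand*{\CC}{\mathcal{CC}}
\newcommand*{\CI}{\mathcal{CI}}
\newcommand*{\Prop}{\mathcal{P}r}
\newcommand*{\EG}{{\mathcal{E}G}}
\newcommand*{\Dirac}{\mathsf{D}}
\newcommand*{\ADir}{\mathsf{P}}
\newcommand*{\AN}{\mathsf{N}}
\newcommand*{\BD}{\mathsf{B}}
\newcommand*{\HK}{\mathcal{A}}
\newcommand*{\HQ}{\mathcal{Q}}
\newcommand*{\Fock}{\mathcal{F}}
\newcommand*{\Hilm}{\mathcal{M}}
\newcommand*{\one}{\mathbf{1}}
\newcommand*{\ID}{\mathrm{id}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Comp}{\mathbb{K}}
\newcommand*{\gen}[1]{\langle#1\rangle}
\newcommand*{\norm}[1]{\lVert#1\rVert}
\newcommand*{\rcross}{\mathbin{\ltimes_{\mathrm{r}}}}
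\newcommand*{\defeq}{\mathrel{:=}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Proper Dirac morphisms for groupoids]{Proper Dirac Morphisms and the\\
  Baum-Connes Assembly Map for Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We construct a Dirac morphism with a proper, nuclear source for every second
  countable, locally compact Hausdorff groupoid with Haar system.  This
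  extends the description of the Baum-Connes assembly map as a localisation
  from transformation groups and \'etale groupoids to all such groupoids.  It
  also shows that the algebras that are $\KK^G$-equivalent to proper ones form
  a localising subcategory, which answers a question of Meyer and Nest about
  groups.  An example shows that the algebras induced from proper subgroupoids
  need not generate this subcategory.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

Let $G$ be a second countable, locally compact Hausdorff groupoid with a Haar
system and with unit space~$X$.  For each separable $G$-$C^*$-algebra~$A$ there
is the Baum-Connes assembly map
\begin{equation}  \label{eq:assembly}
  \mu_A\colon \Ktop_*(G,A)\to\K_*(G\rcross A).
\end{equation}
If $G$ is a group or a transformation group, Ralf Meyer and Ryszard Nest
identify this map with a localisation (\cite{MN}).  Their main theorem says
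that the localising subcategory $\gen{\CI}$ of $\KK^G$ generated by the
algebras induced from compact subgroups is complementary to the subcategory
$\CC$ of weakly contractible objects.  It rests on the existence of a
\emph{Dirac morphism}, a weak equivalence $\Dirac\colon\ADir\to C_0(X)$ with
$\ADir\in\gen{\CI}$, which they obtain from Brown's Representability Theorem.

Two problems are left open in~\cite{MN}.  The first is to treat general
groupoids.  Heath Emerson and Meyer do this under the hypothesis that the
universal proper $G$-space $\EG$ has a Kasparov dual
(\cite[Theorem 4.37]{EM}).  Christian B\"onicke and Valerio Proietti settle the
case of \'etale groupoids (\cite{BP}), and Kai Mao has recently given another
proof of their going-down principle (\cite{Mao}).  These two articles use that
a proper action of an \'etale groupoid is locally induced from an action of a
finite group.  Their method does not apply to general Lie groupoids or bundles
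of groups.

The second problem, raised at the end of \cite[Section 7]{MN}, is whether
$\ADir$ can be chosen to be a proper $G$-$C^*$-algebra.  Equivalently, is every
object of $\gen{\CI}$ isomorphic in $\KK^G$ to a proper algebra?  This is known
for many groups, for instance, for almost connected groups and for totally
disconnected groups with finite dimensional~$\EG$.  The question comes up again
in~\cite{BP}, and we know of no earlier answer even for discrete groups.

We solve both problems.  \emph{Every groupoid $G$ as above has a Dirac morphism
whose source is a proper, nuclear $G$-$C^*$-algebra}
(Theorem~\ref{the:Dirac}).  It follows that the objects isomorphic to proper
algebras form a localising subcategory $\Prop$ of $\KK^G$, that $\Prop$ is
complementary to~$\CC$, and that $\KK^G/\CC\cong\RKK^G(\EG)$
(Theorems \ref{the:decomposition} and~\ref{the:derived}).  The assembly
map~\eqref{eq:assembly} is isomorphic to the map
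\[
  \K_*\bigl(G\rcross(\ADir\otimes A)\bigr)\to\K_*(G\rcross A)
\]
induced by~$\Dirac$ (Theorem~\ref{the:assembly}).  For transformation groups
and \'etale groupoids we get $\gen{\CI}=\Prop$.  Another consequence is that a
dual Dirac morphism in the sense of~\cite{MN} exists if and only if there is a
$\gamma$-element in the classical sense.

One might hope for more, namely, that $\Prop$ is always generated by algebras
induced from proper subgroupoids with Haar system.  This would be the literal
generalisation of the theorems in \cite{MN, BP}.  We show in
Section~\ref{sec:example} that it is false, already for a bundle of Abelian Lie
groups over a convergent sequence.  Thus proper actions cannot be replaced by
subgroupoids in our results.  We say nothing about non-Hausdorff groupoids.

The construction of $\ADir$ is explicit.  Nigel Higson, Gennadi Kasparov and
Jody Trout associate a $C^*$-algebra $\HK$ to a real Hilbert space~$H$
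(\cite{HKT}).  If $G$ acts properly on~$H$ by affine isometries, then $\HK$ is a
proper algebra.  This is the basis of the proofs of the Baum-Connes conjecture
for groups with the Haagerup property by Higson and Kasparov (\cite{HK}, see
also~\cite{Nishikawa}) and for groupoids by Jean-Louis Tu
(\cite{Tu:Amenable}).  We use the \emph{regular representation} instead, which
is always available.  Then $\HK$ is usually not proper.  Its centre contains
the $C_0$-functions on the space of pairs $(\xi,\rho)\in H\times\R$ with
$\norm{\xi}^2\le\rho$.  The new observation is that the ideal
$\HQ\subseteq\HK$ that lies over the open subset $\rho<2\norm{\xi}^2$ is proper
and that its inclusion into~$\HK$ is a weak equivalence.  Up to a suspension,
$\ADir$ is this ideal.

Several ingredients are borrowed.  The weighted Bott-Dirac operators and the
use of Atiyah's rotation trick in infinite dimensions come from
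\cite{HKT, HK}.  The generators for $\HK$ are those of Sherry Gong, Jianchao Wu
and Guoliang Yu (\cite{GWY}).  The inequality that defines~$\HQ$ imitates the
model of $\EG$ by measures of mass greater than~$1/2$ of Kasparov and Georges
Skandalis (\cite{KS}).  That extensions of proper nuclear algebras give classes
in $\KK^G$ is a principle from \cite{HK, KS, Tu:Amenable}.  Since we need these
tools in a somewhat different form, we prove what we use.  The formal arguments
in Section~\ref{sec:decomposition} are adapted from \cite{MN, EM}.

\subsection{Some general conventions}

Groupoids and the spaces on which they act are second countable, locally
compact and Hausdorff.  We write $r,s\colon G\to X$ for the range and source
maps and $(\lambda^x)$ for the left Haar system.  A \emph{$G$-algebra} is a
separable, complex, trivially graded $C_0(X)$-$C^*$-algebra with a continuous
action of~$G$.  We let $\one\defeq C_0(X)$ and $\Sigma A\defeq C_0(\R,A)$.  For
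$G$-algebras, $\otimes$ denotes the maximal tensor product over~$X$, and
$f\otimes A$ means $f\otimes\ID_A$.  Products in $\KK^G$ are written as
compositions.

\section{Preliminaries on proper actions and some functors}
\label{sec:preliminaries}

We use the following standard facts about Pierre-Yves Le Gall's category
$\KK^G$ (see \cite{LeGall} and \cite[Section 1]{BP}).  It is a triangulated
category with countable direct sums.  It is symmetric monoidal for~$\otimes$,
and tensor product functors are triangulated and commute with direct sums.
Equivariant Morita equivalences are invertible in $\KK^G$.  An extension of
$G$-algebras is \emph{semisplit} if it has an equivariant, $C_0(X)$-linear,
completely positive, contractive section.  Such an extension yields an exact
triangle.

Let $Y$ be a $G$-space with anchor map $p_Y\colon Y\to X$.  The pull-back
functor $p_Y^*\colon\KK^G\to\KK^{G\ltimes Y}$ and the forgetful functor
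$p_{Y,*}$ in the opposite direction are triangulated and commute with direct
sums, and $p_Y^*$ is monoidal.  If $\pr_1,\pr_2\colon Y\times_XY\to Y$ are the
projections, there are natural isomorphisms
\begin{equation}  \label{eq:projection}
  p_{Y,*}(A\otimes_Y p_Y^*B)\cong p_{Y,*}(A)\otimes B,
  \qquad
  p_Y^*\circ p_{Y,*}\cong \pr_{1,*}\circ\pr_2^*.
\end{equation}
We often omit forgetful functors.  The groups
$\RKK^G(Y;A,B)\defeq\KK^{G\ltimes Y}(p_Y^*A,p_Y^*B)$ are contravariant and
homotopy invariant in~$Y$.

There is a universal proper $G$-space~$\EG$
(\cite[Proposition 6.15]{Tu:Novikov}): every proper $G$-space admits a $G$-map
to~$\EG$, which is unique up to $G$-homotopy.  We abbreviate $p\defeq p_\EG$.
A $G$-algebra is \emph{proper} if it is a $G\ltimes Y$-algebra for some proper
$G$-space~$Y$.  Then we may take $Y=\EG$.  If the groupoid $G$ is proper, all
$G$-algebras are proper.

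A proper $G$-space~$Y$ carries \emph{cut-off functions}
$c_n,c_n'\in C_c(Y)$ with $c_n\ge0$, $0\le c_n'\le1$ and $c_n'c_n=c_n$, such
that the sets $G\cdot\supp c_n'$ form a locally finite family and
\begin{equation}  \label{eq:cutoff}
  \sum_n\int_{G^{p_Y(y)}} c_n(g^{-1}y)^2\,d\lambda^{p_Y(y)}(g)=1
  \qquad\text{for all $y\in Y$.}
\end{equation}
To get them, choose non-negative $b_n\in C_c(Y)$ whose supports have locally
finite images in $G\backslash Y$, such that each orbit meets one of the sets
$\{b_n>1\}$.  Let $c_n'\defeq\min(b_n,1)$, and normalise the functions
$\max(b_n-1,0)$ to get~$c_n$.  We put $c\defeq(\sum c_n^2)^{1/2}$.

We say that \emph{$G$ acts on a $C^*$-algebra~$A$} if we are given a functor
$G\to\Aut(A)$ that is continuous for the point norm topology.  Then
$A_X\defeq C_0(X,A)$ is a $G$-algebra, and $p_Y^*(A_X)=A_Y$.

\section{Proper and weakly contractible objects}
\label{sec:decomposition}

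\begin{definition}
  An object $A$ of $\KK^G$ is \emph{weakly contractible} if $p^*A\cong0$.  A
  morphism~$f$ is a \emph{weak equivalence} if $p^*f$ is invertible.  Let $\CC$
  be the full subcategory of weakly contractible objects, and let $\Prop$ be
  the full subcategory of objects isomorphic to proper $G$-algebras.  A
  \emph{proper Dirac morphism} is a weak equivalence
  $\Dirac\in\KK^G(\ADir,\one)$ whose source is a proper $G$-algebra.
\end{definition}

By the universal property of~$\EG$, a morphism~$f$ is a weak equivalence if and
only if $p_Y^*f$ is invertible for all proper $G$-spaces~$Y$.

\begin{theorem}  \label{the:Dirac}
  Every second countable, locally compact Hausdorff groupoid~$G$ with Haar
  system has a proper Dirac morphism.  Its source may be taken to be
  $C_0(X,\ADir_0)$ for an action of~$G$ on a separable nuclear
  $C^*$-algebra~$\ADir_0$ that does not depend on~$G$.
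\end{theorem}

The proof occupies Sections \ref{sec:extensions} and~\ref{sec:construction}.
We draw the consequences first.  Fix a proper Dirac morphism and an exact
triangle
\begin{equation}  \label{eq:triangle}
  \Sigma\AN\to\ADir\overset{\Dirac}\to\one\to\AN.
\end{equation}
Then $\AN\in\CC$.  Recall that two thick subcategories are \emph{complementary}
if there are no non-zero morphisms from the first to the second and every
object~$A$ fits into an exact triangle $\Sigma N\to P\to A\to N$ with $P$ in the
first and $N$ in the second.

\begin{theorem}  \label{the:decomposition}
  The subcategories $\Prop$ and $\CC$ of $\KK^G$ are localising and
  complementary.  We have $A\in\Prop$ if and only if $\Dirac\otimes A$ is
  invertible, and $A\in\CC$ if and only if $\ADir\otimes A\cong0$.
\end{theorem}

\begin{proof}
  If $A$ is a $G\ltimes\EG$-algebra, then
  $\Dirac\otimes A=p_*(A\otimes_\EG p^*\Dirac)$ is invertible.  Conversely, if
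  $\Dirac\otimes A$ is invertible, then $A$ is isomorphic to the proper algebra
  $\ADir\otimes A$.  So $\Prop$ is the kernel of $A\mapsto\AN\otimes A$ and
  hence localising.  So is $\CC=\ker p^*$.  If $A\in\CC$, then
  $\ADir\otimes A\cong p_*(\ADir\otimes_\EG p^*A)\cong0$.  The converse holds
  because $p^*(\ADir\otimes A)\cong p^*A$.

  Any $f\in\KK^G(A,B)$ satisfies
  \begin{equation}  \label{eq:exchange}
    f\circ(\Dirac\otimes A)=(\Dirac\otimes B)\circ(\ADir\otimes f).
  \end{equation}
  This forces $f=0$ if $A\in\Prop$ and $B\in\CC$.  Finally, the tensor product
  of~\eqref{eq:triangle} with any~$A$ is an exact triangle with
  $\ADir\otimes A\in\Prop$ and $\AN\otimes A\in\CC$.
\end{proof}

\begin{corollary}  \label{cor:groups}
  Let $G$ be a locally compact group, a transformation group, or an \'etale
  groupoid.  Then every object of the category $\gen{\CI}$ of \cite{MN}
  or~\cite{BP}, respectively, is $\KK^G$-equivalent to a proper $G$-algebra.
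\end{corollary}

\begin{proof}
  Compactly induced algebras belong to~$\Prop$, and $\Prop$ is localising.
\end{proof}

The reverse inclusion $\Prop\subseteq\gen{\CI}$ in these cases is
\cite[Corollary 7.3]{MN} and \cite[Theorem 3.10]{BP}.  Complementary
subcategories determine each other, so our weakly contractible objects are the
same as theirs.

\begin{theorem}  \label{the:derived}
  The map $p^*\colon\KK^G(A,B)\to\RKK^G(\EG;A,B)$ is bijective for
  $A\in\Prop$.  Hence there are natural isomorphisms
  \[
    \KK^G/\CC\,(A,B)\cong\KK^G(\ADir\otimes A,B)\cong\RKK^G(\EG;A,B)
  \]
  for all $G$-algebras $A$ and~$B$.
\end{theorem}

\begin{proof}
  Let $A\in\Prop$ and define
  \[
    \Psi\colon\RKK^G(\EG;A,B)\to\KK^G(\ADir\otimes A,\ADir\otimes B),
    \qquad f\mapsto p_*(\ADir\otimes_\EG f).
  \]
  Then $\Psi(p^*h)=\ADir\otimes h$.  Composition with $\Dirac\otimes B$ is a
  bijection from the target of~$\Psi$ onto $\KK^G(\ADir\otimes A,B)$, because
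  there are no non-zero morphisms from $\Prop$ to~$\CC$.
  By~\eqref{eq:exchange}, $\Psi\circ p^*$ is therefore bijective.  It remains to
  see that $\Psi$ is injective.  The two projections $\EG\times_X\EG\to\EG$ are
  $G$-homotopic, so that $\pr_1^*f=\pr_2^*f$.  Now~\eqref{eq:projection} gives
  \[
    p^*\Psi(f)=\pr_{1,*}(\pr_2^*\ADir\otimes\pr_2^*f)
    =\pr_{1,*}(\pr_2^*\ADir\otimes\pr_1^*f)=p^*\ADir\otimes_\EG f,
  \]
  where the two middle tensor products are over $\EG\times_X\EG$.  Since
  $p^*\ADir\cong C_0(\EG)$, this determines~$f$.

  For general~$A$, apply this to $\ADir\otimes A$ and use that
  $p^*(\Dirac\otimes A)$ is invertible.  The first isomorphism in the statement
  holds for any complementary pair (\cite[Proposition 2.9]{MN}).
\end{proof}

\begin{corollary}  \label{cor:gamma}
  The following are equivalent:
  \begin{enumerate}[(1)]
  \item there is a dual Dirac morphism, that is, $\eta\in\KK^G(\one,\ADir)$
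    with $\eta\circ\Dirac=\ID_\ADir$;
  \item there are a proper $G$-algebra~$A$ and morphisms
    $\alpha\colon A\to\one$ and $\beta\colon\one\to A$ such that
    $\gamma\defeq\alpha\beta$ satisfies $p^*\gamma=1$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Given~(1), take $(A,\alpha,\beta)=(\ADir,\Dirac,\eta)$.  Given~(2), we have
  $\alpha=\Dirac\alpha'$ for some $\alpha'\colon A\to\ADir$
  by~\eqref{eq:exchange}.  Let $\eta\defeq\alpha'\beta$.  Then $p^*\eta$ is
  inverse to $p^*\Dirac$, and Theorem~\ref{the:derived} gives
  $\eta\Dirac=\ID_\ADir$.
\end{proof}

For groups, the implication (2)$\Rightarrow$(1) is \cite[Theorem 8.2]{MN}.  It
is the converse that needs a proper source.

\section{Comparison with the assembly map}
\label{sec:assembly}

Recall that $\Ktop_*(G,A)=\varinjlim\KK^G_*(C_0(Y),A)$, where $Y$ runs through
the $G$-compact invariant subsets of~$\EG$.  The map~$\mu_A$ is descent followed
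by the product with the class of the cut-off projection in
$G\rcross C_0(Y)$.  It is natural for morphisms in $\KK^G$.

We use Tu's Green-Julg Theorem (\cite[Proposition 6.25]{Tu:Novikov}) in the
following form.  If $Y$ is a proper $G$-compact $G$-space and $B$ is a
$G\ltimes Y$-algebra, then descent and the cut-off projection give an
isomorphism
\begin{equation}  \label{eq:GJ}
  \KK^{G\ltimes Y}_*(C_0(Y),B)\cong
  \K_*\bigl((G\ltimes Y)\rcross B\bigr)=\K_*(G\rcross B).
\end{equation}
The next proposition is known for groups (\cite{CEM}) and \'etale groupoids
(\cite{BP}).  A proper Dirac morphism gives a short proof in general.

\begin{proposition}  \label{pro:proper_coefficients}
  If $B$ is proper, then $\mu_B$ is an isomorphism.
\end{proposition}

\begin{proof}
  Let $B$ be a $G\ltimes\EG$-algebra.  Let $V$ run through the open invariant
  subsets of~$\EG$ with $G$-compact closure, and put
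  \[
    L_*(B)\defeq\varinjlim_V
    \KK_*^{G\ltimes\overline V}\bigl(C_0(\overline V),C_0(V)\cdot B\bigr).
  \]
  The forgetful functors give a map $L_*(B)\to\Ktop_*(G,B)$.  Its composite
  with~$\mu_B$ is bijective by~\eqref{eq:GJ} and the continuity of
  $\K$-theory.  We get a right inverse
  $\nu_B\colon\K_*(G\rcross B)\to\Ktop_*(G,B)$ for~$\mu_B$, whose range is the
  image of $L_*(B)$.  It is natural for morphisms in $\KK^{G\ltimes\EG}$,
  because such a morphism may be pulled back to~$\overline V$ and tensored
  with~$C_0(V)$.

  If $B$ is a $G\ltimes(\EG\times_X\EG)$-algebra, then the two projections
  give the same map~$\nu_B$.  Indeed, a homotopy between them makes
  $C([0,1],B)$ a $G\ltimes\EG$-algebra.  The evaluations at $0$ and~$1$ are
  $C_0(\EG)$-linear for the two structures on~$B$, and they are equal and
  invertible in $\KK^G$.

  It follows that $\nu$ is natural for every $f\in\KK^G(A,B)$ between
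  $G\ltimes\EG$-algebras.  In~\eqref{eq:exchange}, the isomorphisms
  $\Dirac\otimes A$ and $\Dirac\otimes B$ come from $\KK^{G\ltimes\EG}$ for the
  structures given by $A$ and~$B$.  The morphism $\ADir\otimes f$ comes from
  $\KK^{G\ltimes\EG}$ for the structures given by~$\ADir$.  By the previous
  paragraph, the choice of structure does not affect~$\nu$.

  Let $Y\subseteq\EG$ be $G$-compact.  The class
  $[\ID]\in\Ktop_0(G,C_0(Y))$ is represented by the restriction map
  $C_0(\overline V)\to C_0(Y)$ for any $V\supseteq Y$.  So it lies in the range
  of $\nu_{C_0(Y)}$.  Any element of $\Ktop_0(G,B)$ is $f_*[\ID]$ for some~$Y$
  and some $f\in\KK^G(C_0(Y),B)$.  By naturality, it lies in the range
  of~$\nu_B$.  Replacing $B$ by $\Sigma B$ covers the odd degree.  Thus $\nu_B$
  is surjective and $\mu_B$ is bijective.
\end{proof}

\begin{theorem}  \label{the:assembly}
  For every $G$-algebra~$A$ there is a natural isomorphism
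  \[
    \Ktop_*(G,A)\cong\K_*\bigl(G\rcross(\ADir\otimes A)\bigr)
  \]
  that identifies $\mu_A$ with the map induced by $\Dirac\otimes A$.  So the
  assembly map is the localisation of $A\mapsto\K_*(G\rcross A)$ at~$\CC$.  It
  is bijective if and only if $\K_*(G\rcross(\AN\otimes A))=0$.
\end{theorem}

\begin{proof}
  We have $\Ktop_*(G,\AN\otimes A)=0$ by Theorem~\ref{the:decomposition},
  because the algebras $C_0(Y)$ are proper.  Hence $\Dirac\otimes A$ induces an
  isomorphism on $\Ktop_*$.  The map $\mu_{\ADir\otimes A}$ is bijective by
  Proposition~\ref{pro:proper_coefficients}.  Now use the naturality of~$\mu$
  and the long exact sequence for~\eqref{eq:triangle}.
\end{proof}

\section{Extensions of proper algebras}
\label{sec:extensions}

The Dirac morphism will come from an asymptotic morphism.  The following
proposition turns it into a class in $\KK^G$.

\begin{proposition}  \label{pro:lifting}
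  Let $0\to J\to E\overset{\pi}\to Q\to0$ be an extension of $G$-algebras.
  Assume that $Q$ is proper and is isomorphic to $C_0(X,Q_0)$ as a
  $C_0(X)$-algebra, with $Q_0$ nuclear.
  \begin{enumerate}[(1)]
  \item If $G$ is proper, the extension is semisplit.
  \item For arbitrary~$G$, if $J\cong0$ in $\KK^G$, then $\pi$ is invertible in
    $\KK^G$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  First we ignore the action.  Choose a locally finite partition of unity
  $(h_i)$ in $C_c(X)$ and functions $h_i'\in C_c(X,[0,1])$ with $h_i'h_i=h_i$.
  The Choi-Effros Theorem (\cite{CE}) lifts the map $Q_0\to Q$,
  $a\mapsto h_i'\otimes a$, to a completely positive contraction
  $\sigma_i\colon Q_0\to E$.  Then
  $\sigma(h\otimes a)\defeq\sum_i hh_i\sigma_i(a)$ defines a $C_0(X)$-linear,
  completely positive section for~$\pi$.  It is contractive because it is a
  convex combination of contractions in each fibre.

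  Let $Q$ be a $G\ltimes Y$-algebra with $Y$ proper, and let
  $Q_c\defeq C_c(Y)\cdot Q$.  Suppose for the moment that there is an
  equivariant, $C_0(X)$-linear $*$-homomorphism~$m$ from $C_0(Y)$ to the
  multiplier algebra of~$E$ with $\pi(m(h)e)=h\pi(e)$.  We do not require $m$ to
  be central or non-degenerate.  For $a\in Q_c$, put
  \[
    \bar\sigma(a)_x\defeq\sum_n\int_{G^x}
    g\Bigl(m(c_n)\,\sigma\bigl(c_n'\,g^{-1}(a_x)\,c_n'\bigr)\,m(c_n)\Bigr)
    \,d\lambda^x(g),
  \]
  where the argument of~$g$ is formed in the fibre over $s(g)$.  Only finitely
  many~$n$ and a compact set of~$g$ contribute, so that $\bar\sigma(a)\in E$.
  The map $\bar\sigma$ is $C_0(X)$-linear and completely positive.  It is
  equivariant by left invariance of the Haar system, and
  $\pi\bar\sigma(a)=a$ by~\eqref{eq:cutoff}.  If $0\le a\le1$, the integrand is
  at most $m(g\cdot c_n^2)$, so that $\norm{\bar\sigma(a)}\le1$
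  by~\eqref{eq:cutoff}.  Hence $\bar\sigma$ extends to a completely positive
  contraction on~$Q$, and the extension is semisplit.  If $G$ is proper, we may
  take $Y=X$ and let $m$ be the structure map.  This proves~(1).

  In general, we obtain $m$ after replacing $E$ by a Morita equivalent algebra.
  Define $\tau\colon Q_c\to E$ by
  \[
    \tau(a)_x\defeq\sum_n\int_{G^x}
    g\Bigl(\sigma\bigl(c_n\,g^{-1}(a_x)\,c_n\bigr)\Bigr)\,d\lambda^x(g).
  \]
  This map is $C_0(X)$-linear, completely positive and equivariant, and
  $\pi\tau(a)=a$.  It may be unbounded, but it is bounded on the elements
  supported in any fixed compact subset of~$Y$.  Let $\Hilm_0$ be the Hilbert
  $E$-module obtained from the algebraic tensor product $Q_c\odot E$ with the
  semi-definite inner product
  \[
    \langle a\otimes e,a'\otimes e'\rangle\defeq e^*\tau(a^*a')e'.
  \]
  It is countably generated.  Its pull-backs along $s$ and~$r$ arise by the same
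  construction from $s^*\tau$ and $r^*\tau$.  The isomorphisms $s^*Q\cong r^*Q$
  and $s^*E\cong r^*E$ intertwine these two maps.  Hence the diagonal action
  makes $\Hilm_0$ a $G$-equivariant Hilbert module.

  Let $h\in C_0(Y)$ act on $\Hilm_0$ by multiplication on~$Q_c$.  This operator
  is bounded because $(\norm{h}^2-h^*h)^{1/2}$ is a multiplier of~$Q_c$.  We get
  an equivariant, $C_0(X)$-linear representation of $C_0(Y)$.  Extend it by zero
  to $\Hilm\defeq\Hilm_0\oplus J$.  Since $\pi\tau=\ID$, the map
  $a\otimes e\mapsto a\pi(e)$ induces an equivariant unitary
  $\Hilm\otimes_EQ\cong Q$, which is compatible with the actions of $C_0(Y)$.
  Thus we have an extension
  \[
    0\to\Comp(\Hilm J)\to\Comp(\Hilm)\overset{\pi'}\to Q\to0
  \]
  for which a map~$m$ exists.  It is semisplit by the first two paragraphs.  The
  module $\Hilm J$ is full over~$J$, so that $\Comp(\Hilm J)\cong J\cong0$ in
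  $\KK^G$.  Hence $\pi'$ is invertible in $\KK^G$.  The ideal spanned by the
  inner products of~$\Hilm$ contains~$J$ and maps onto~$Q$.  So $\Hilm$ is a
  Morita equivalence from $\Comp(\Hilm)$ to~$E$.  Since
  $[\pi]\circ[\Hilm]=[\pi']$, we get~(2).
\end{proof}

Let $G$ act on separable $C^*$-algebras $A$ and~$B$.  An \emph{asymptotic
morphism} from $A$ to~$B$ is a $*$-homomorphism
$\phi\colon A\to C_b((0,1],B)/C_0((0,1],B)$.  We denote the parameter
by~$\hbar$.  Let
\[
  E(\phi)\defeq\{(a,b)\in A\oplus C_b((0,1],B)\mid \phi(a)=[b]\}.
\]
We call $\phi$ \emph{equivariant} if $E(\phi)$ is invariant under the diagonal
action and $g\mapsto g\cdot e$ is norm continuous for each $e\in E(\phi)$.  The
projection $\pi\colon E(\phi)_X\to A_X$ then has an equivariantly contractible
kernel.  If $A$ is nuclear and $A_X$ is proper,
Proposition~\ref{pro:lifting} allows us to define
\[
  [\phi]\defeq[\ev_1]\circ[\pi]^{-1}\in\KK^G(A_X,B_X).
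\]
This class is compatible with the functors~$p_Y^*$.  It is natural for
equivariant $*$-homomorphisms in both variables, whenever both classes are
defined, because $E(\phi)$ is functorial.  In particular, it is homotopy
invariant.  Moreover, any equivariant $*$-homomorphism
$\chi\colon A'_X\to E(\phi)_X$ satisfies
\begin{equation}  \label{eq:lift_class}
  [\phi]\circ[\pi\chi]=[\ev_1\chi].
\end{equation}

\section{Construction of a proper Dirac morphism}
\label{sec:construction}

\subsection{The regular representation}

Let $H$ be a separable, infinite dimensional real Hilbert space.  We give its
orthogonal group $O(H)$ the strong topology.

\begin{lemma}  \label{lem:regular}
  There is a continuous functor $U\colon G\to O(H)$ with the following
  properties.
  \begin{enumerate}[(1)]
  \item If $v,w\in H$ and $K\subseteq X$ is compact, then
    $g\mapsto\langle U_gv,w\rangle$ vanishes at infinity on
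    $r^{-1}(K)\cap s^{-1}(K)$.
  \item There is a strongly continuous path of isometries
    $(S_\ell)_{1/2\le\ell\le1}$ that commute with all~$U_g$, with $S_1=1$.  For
    every proper $G$-space~$Y$ there is a norm continuous map
    $\zeta\colon Y\to H$ with $\zeta(gy)=U_g\zeta(y)$, $\norm{\zeta(y)}=1$ and
    $S_{1/2}^*\zeta(y)=0$.
  \item There is a self-adjoint operator $\kappa\ge0$ on~$H$ with compact
    resolvent whose domain is preserved by all~$U_g$, such that
    $\Delta_g\defeq U_g\kappa U_g^*-\kappa$ is bounded and norm continuous
    in~$g$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $L^2(G)$ be the continuous field of real Hilbert spaces
  $L^2(G^x,\lambda^x)$, with $G$ acting by left translation.  It has a
  continuous section of norm one, obtained by patching non-negative functions
  and normalising.  So $L^2(G)\otimes\ell^2$ contains the constant field with
  fibre~$\ell^2$ as a direct summand.  By Kasparov's Stabilisation Theorem
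  (\cite{Kasparov}), it is isomorphic to a constant field with some
  fibre~$H_1$.  In this trivialisation, the action becomes a continuous functor
  $G\to O(H_1)$.  Identify $H$ with $H_1\otimes L^2[0,1]$, where $G$ acts
  trivially on the second factor.

  The matrix coefficients of elements of $C_c(G)$ have compact support.  This
  gives~(1) by approximation.  Let $S_\ell$ be the dilation of $L^2[0,1]$ onto
  $L^2[0,\ell]$.  For proper~$Y$, the functions $g\mapsto c(g^{-1}y)$ are unit
  vectors in $L^2(G^{p_Y(y)})$ that depend continuously and equivariantly
  on~$y$.  Tensor them with fixed unit vectors in $\ell^2$ and $L^2[1/2,1]$ to
  get~(2).

  For~(3) we use the standard construction of quasi-central approximate units.
  Let $q_j$ be the projection onto the first $j$ vectors of an orthonormal basis
  of~$H$.  Let $(C_n)$ be an increasing sequence of compact sets whose interiors
  cover~$G$.  The functions $g\mapsto U_gq_jU_g^*-q_j$ form a bounded sequence in
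  $C(C_n,\Comp(H))$ that tends to~$0$ strictly, hence weakly.  So there is a
  finite convex combination~$u_n$ of the~$q_j$ with $j\ge n$ such that
  $\norm{U_gu_nU_g^*-u_n}\le2^{-n}$ on~$C_n$.  The diagonal operator
  $\kappa\defeq\sum_n(1-u_n)$ has finite eigenvalues that tend to infinity.  Its
  domain consists of the vectors on which the partial sums stay bounded.  The
  series $\Delta_g=\sum_n(u_n-U_gu_nU_g^*)$ converges in norm, locally uniformly
  in~$g$.  This gives~(3).
\end{proof}

Give $H$ the weak topology and let
\[
  \Omega\defeq\{(\xi,\rho)\in H\times\R\mid\norm{\xi}^2\le\rho\},
  \qquad
  \Omega_+\defeq\{(\xi,\rho)\in\Omega\mid\rho<2\norm{\xi}^2\}.
\]
The space $\Omega$ is second countable and locally compact, and $\Omega_+$ is
open because the norm is weakly lower semi-continuous.  The formula
$g\cdot(s(g),\xi,\rho)\defeq(r(g),U_g\xi,\rho)$ defines a continuous action
of~$G$ on $X\times\Omega$.

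\begin{lemma}  \label{lem:proper}
  The $G$-space $X\times\Omega_+$ is proper.
\end{lemma}

\begin{proof}
  Otherwise, there are $g_n\to\infty$ such that $(s(g_n),\xi_n,\rho_n)$ and
  $(r(g_n),U_{g_n}\xi_n,\rho_n)$ converge to points $(x,\xi,\rho)$ and
  $(x',\xi',\rho)$ of $X\times\Omega_+$.  Let $v_n\defeq U_{g_n}^*\xi'$.  Then
  $\langle\xi,v_n\rangle\to0$ by Lemma~\ref{lem:regular}(1), and
  \[
    \norm{\xi}^2+\norm{\xi'}^2=\lim\langle\xi_n,\xi+v_n\rangle
    \le\rho^{1/2}\bigl(\norm{\xi}^2+\norm{\xi'}^2\bigr)^{1/2}.
  \]
  This is impossible because $\norm{\xi}^2$ and $\norm{\xi'}^2$ both
  exceed~$\rho/2$.
\end{proof}

\subsection{The algebra of a Hilbert space and a proper ideal}

A \emph{Clifford map} into a unital $C^*$-algebra is an $\R$-linear map~$\psi$
on~$H$ with $\psi(v)=\psi(v)^*$ and $\psi(v)^2=\norm{v}^2$.  Let $\Cl$ be the
complex Clifford $C^*$-algebra of $\R\oplus H$.  It is the universal algebra
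generated by a Clifford map $\cl$ and a self-adjoint unitary~$e_0$ that
anticommutes with its range.  For $v\in H$ and $f\in C_0(\R)$, define a bounded
function $\beta_v(f)\colon[0,\infty)\times H\to\Cl$ by
\[
  \beta_v(f)(t,\xi)\defeq f\bigl(te_0+\cl(\xi-v)\bigr).
\]
Let $\HK$ be the $C^*$-algebra generated by these functions.  \emph{We regard it
as trivially graded.}  Let $R(x)\defeq(x+i)^{-1}$.  The elements $\beta_v(R)$
generate~$\HK$, and $\norm{\beta_v(R)-\beta_w(R)}\le\norm{v-w}$.  So $\HK$ is
separable.

If $v$ is restricted to a subspace of dimension $n<\infty$, then the values of
the $\beta_v(f)$ at any one point lie in a subalgebra of~$\Cl$ of dimension at
most $2^{n+1}$.  These functions therefore generate a subhomogeneous algebra.
Thus $\HK$ is an inductive limit of subhomogeneous algebras, and it is nuclear.

Identify the sets $[0,\infty)\times H$ and $\Omega$ via
$\rho=t^2+\norm{\xi}^2$.  Then
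\begin{equation}  \label{eq:centre}
  \beta_v(\bar RR)=\bigl(1+\rho-2\langle\xi,v\rangle+\norm{v}^2\bigr)^{-1}.
\end{equation}
These scalar functions generate $C_0(\Omega)$ by the Stone-Weierstrass Theorem.
So $C_0(\Omega)$ is a central subalgebra of~$\HK$, and
$C_0(\Omega)\cdot\HK=\HK$.  We define
\[
  \HQ\defeq C_0(\Omega_+)\cdot\HK.
\]

\begin{lemma}  \label{lem:universal}
  Let $B$ be a unital $C^*$-algebra with a Clifford map~$\psi$.  Let
  $\phi_v\colon C_0(\R)\to B$ for $v\in H$ be $*$-homomorphisms such that the
  elements $z_v\defeq\phi_v(R)$ satisfy
  \begin{equation}  \label{eq:relations}
    z_v-z_w=z_v\,\psi(v-w)\,z_w,\qquad [z_v^*z_v,\psi(w)]=0
  \end{equation}
  for all $v,w\in H$.  Then there is a unique $*$-homomorphism $\HK\to B$ with
  $\beta_v(f)\mapsto\phi_v(f)$.
\end{lemma}

\begin{proof}
  We must bound the norm of a $*$-polynomial in the $\phi_v(f)$ by the norm of
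  the same polynomial in the $\beta_v(f)$.  So we may assume that $B$ is
  generated by the $z_v$ and $\psi(w)$ and acts irreducibly on a Hilbert space.

  The first relation, used for $(v,w)$ and for $(w,v)$, shows that
  $1+z_v\psi(v-w)$ has the inverse $1-z_w\psi(v-w)$ and that
  $z_w=(1+z_v\psi(v-w))^{-1}z_v$.  Hence $B$ is generated by $\psi(H)$ and any
  single~$z_v$.  As $z_v$ is normal, $z_v^*z_v$ is central and thus a scalar.
  If one $z_v$ vanishes, all do, and there is nothing to prove.  Otherwise,
  $\phi_v(f)=f(T_v)$ for bounded self-adjoint operators~$T_v$ with scalar
  squares, and the first relation says that $T_v=T_0-\psi(v)$.  Then
  \[
    T_0\psi(v)+\psi(v)T_0=T_0^2+\norm{v}^2-T_v^2
  \]
  is a real scalar that is linear and bounded in~$v$.  Write it as
  $2\langle\xi,v\rangle$.  The operator $T_\xi$ anticommutes with $\psi(H)$, and
  $T_\xi^2=t^2$ for some $t\ge0$.  If $t>0$, the representation of $\Cl$ given by
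  $e_0\mapsto T_\xi/t$ and $\cl\mapsto\psi$ maps $\beta_v(f)(t,\xi)$ to
  $\phi_v(f)$.  If $t=0$, the representation $\cl\mapsto\psi$ of the Clifford
  algebra of~$H$ does so.  In both cases we get the required bound.
\end{proof}

The first relation in~\eqref{eq:relations} is just the resolvent identity
whenever $\phi_v(f)=f(T-\psi(v))$ for a self-adjoint operator~$T$.

Let $S$ be a linear isometry of~$H$ and $w\in H$.  Lemma~\ref{lem:universal}
with $\psi=\cl\circ S$ gives an endomorphism $(S,w)_*$ of~$\HK$ with
$\beta_v(f)\mapsto\beta_{Sv+w}(f)$.  It is pointwise continuous in $(S,w)$ for
the strong topology on~$S$ and the norm topology on~$w$.
By~\eqref{eq:centre}, it acts on $C_0(\Omega)$ by composition with
\begin{equation}  \label{eq:affine}
  (\xi,\rho)\mapsto(\xi',\rho')\defeq
  \bigl(S^*(\xi-w),\ \rho-2\langle\xi,w\rangle+\norm{w}^2\bigr).
\end{equation}
In particular, $G$ acts on $\HK$ and $\HQ$ through~$U$.  The algebra $\HQ_X$ is a
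$G\ltimes(X\times\Omega_+)$-algebra.  So \emph{$\HQ_X$ is proper} by
Lemma~\ref{lem:proper}.

\begin{proposition}  \label{pro:ideal}
  The inclusion $\HQ_X\to\HK_X$ is a weak equivalence.
\end{proposition}

\begin{proof}
  Let $Y$ be a proper $G$-space.  The extension
  $\HQ_Y\to\HK_Y\to(\HK/\HQ)_Y$ of $G\ltimes Y$-algebras is semisplit by
  Proposition~\ref{pro:lifting}(1).  So it suffices to contract $(\HK/\HQ)_Y$
  equivariantly.  Let $F\defeq\Omega\setminus\Omega_+$.  If the
  map~\eqref{eq:affine} preserves~$F$, then $(S,w)_*$ preserves~$\HQ$ and acts
  on the quotient.  This is the case for $w=0$.  Thus the isometries~$S_\ell$
  give an equivariant homotopy from the identity on $(\HK/\HQ)_Y$ to
  $(S_{1/2},0)_*$.

  Continue with the endomorphisms $(S_{1/2},\ell\zeta(y))_*$ for $\ell\ge0$ in
  the fibre over~$y$.  They are equivariant.  Let $(\xi,\rho)\in F$ and
  $a\defeq\langle\xi,\zeta(y)\rangle$.  Then $\xi'=S_{1/2}^*\xi$ and
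  $\rho\ge2\norm{\xi}^2\ge2\norm{\xi'}^2+2a^2$.  Therefore,
  \[
    \rho'=\rho-2\ell a+\ell^2\ge2\norm{\xi'}^2+a^2+(a-\ell)^2
    \ge2\norm{\xi'}^2+\ell^2/2.
  \]
  So $F$ is preserved.  Moreover, a given $h\in C_c(\Omega)$ is mapped to a
  function that vanishes on~$F$ for all large~$\ell$, uniformly in~$y$.  Since
  $C_c(\Omega)\cdot\HK$ is dense in~$\HK$, the induced endomorphisms of
  $(\HK/\HQ)_Y$ tend to~$0$ pointwise for $\ell\to\infty$.
\end{proof}

\subsection{Bott-Dirac operators}

Let $\Fock$ be the graded symmetric Fock space of $H_\C\oplus H_\C$, where the
first summand is even and the second is odd.  This is the Hilbert space
completion of $\mathrm{Sym}(H_\C)\otimes\Lambda(H_\C)$.  Let $\Gamma$ be its
grading operator and $p_0$ the projection onto the vacuum vector.  Let $a^*(v)$
and $b^*(v)$ be the bosonic and fermionic creation operators.  Then
$\psi(v)\defeq b(v)+b^*(v)$ is a Clifford map with odd values.  From now on,
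$\Comp\defeq\Comp(\Fock)$.  The group $O(H)$, and hence~$G$, acts on~$\Comp$ and
fixes~$p_0$.  The map $\iota\colon B\to B\otimes\Comp$, $b\mapsto b\otimes p_0$,
is invertible in $\KK^G$ for every $G$-algebra~$B$.

For a subspace $V\subseteq H$, let $\Fock(V)\subseteq\Fock$ be the algebraic
Fock space over~$V$.  Let $m$ be a symmetric operator on~$H$ with domain~$V$.
Let $m^{(i)}$ be the odd operator
$\bigl(\begin{smallmatrix}0&m\\m&0\end{smallmatrix}\bigr)$ acting on the $i$th
factor of a graded tensor power.  Define $\BD_m\defeq\sum_im^{(i)}$ on
$\Fock(V)$.  This is linear in~$m$.  The summands are symmetric and
anticommute, so that
\begin{equation}  \label{eq:norm}
  \norm{\BD_m\eta}^2=\sum_i\norm{m^{(i)}\eta}^2.
\end{equation}

A \emph{weight} is a self-adjoint operator~$k$ on~$H$ with compact resolvent and
strictly positive eigenvalues~$k_j$.  Let $H_k$ be the linear span of its
eigenvectors.  In an orthonormal eigenbasis we have
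\begin{equation}  \label{eq:square}
  \BD_k=\sum_jk_j(a_j^*b_j+b_j^*a_j),\qquad
  \BD_k^2=\sum_jk_j^2(a_j^*a_j+b_j^*b_j)
\end{equation}
on $\Fock(H_k)$.  This space is a direct sum of finite dimensional invariant
subspaces.  So $\BD_k$ is essentially self-adjoint on $\Fock(H_k)$ and on
$\Fock(\dom k)$, and we use the same symbol for its closure.
By~\eqref{eq:square}, $\BD_k$ has compact resolvent, its kernel is spanned by the
vacuum, and $\lvert\BD_k\rvert\ge\min k_j$ on the orthogonal complement.

For $t\in\R$ and $v\in H$, put $T_{k,v}(t)\defeq t\Gamma+\BD_k-\psi(v)$.  Then
$T_{k,v}(t)^2=t^2+(\BD_k-\psi(v))^2$.  Hence we get $*$-homomorphisms
\[
  \alpha_{k,v}\colon C_0(\R)\to C_0(\R)\otimes\Comp,\qquad
  \alpha_{k,v}(f)(t)\defeq f\bigl(T_{k,v}(t)\bigr).
\]
They satisfy $u\cdot\alpha_{k,v}(f)=\alpha_{uku^*,uv}(f)$ for $u\in O(H)$.

\begin{lemma}  \label{lem:estimates}
  Let $k$ be a weight and $v,v'\in H$.
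  \begin{enumerate}[(1)]
  \item If $k'$ is a weight with the same domain and
    $\norm{(k-k')w}\le\varepsilon\norm{kw}$ for all $w\in\dom k$, then
    \[
      \norm{\alpha_{k,v}(R)-\alpha_{k',v'}(R)}
      \le\varepsilon(1+\norm{v})+\norm{v-v'}.
    \]
  \item If $w\in H_k$, then
    $\norm{[(1+T_{k,v}(t)^2)^{-1},\psi(w)]}\le\norm{k^2w}$ for all~$t$.
  \item If $k\ge1$ and $0<\ell\le1$, then
    $\norm{\alpha_{k/\ell,0}(R)-R\otimes p_0}\le\ell$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $T\defeq T_{k,v}(t)$.  For $\eta\in\Fock(\dom k)$,
  equation~\eqref{eq:norm} gives
  \[
    \norm{\BD_{k-k'}\eta}\le\varepsilon\norm{\BD_k\eta}
    \le\varepsilon\norm{(t\Gamma+\BD_k)\eta}
    \le\varepsilon(1+\norm{v})\norm{(T+i)\eta}.
  \]
  The vectors $(T+i)\eta$ are dense, so (1) follows from the resolvent identity.

  For~(2) we may assume $v\in H_k$ by~(1).  On $\Fock(H_k)$ we have
  \[
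    T^2=t^2+\BD_k^2-a(kv)-a^*(kv)+\norm{v}^2.
  \]
  The bosonic operators are bounded relative to the square root of the number
  operator, hence infinitesimally bounded relative to~$\BD_k^2$.  So
  $\Fock(H_k)$ is a core for~$T^2$ by the Kato-Rellich Theorem.  This core is
  invariant under $\psi(w)$, which commutes with the bosonic operators.
  By~\eqref{eq:square}, $[T^2,\psi(w)]=b^*(k^2w)-b(k^2w)$ on it.  The latter
  operator has norm $\norm{k^2w}$.  Multiplying by $(1+T^2)^{-1}$ on both sides,
  we get~(2).

  Finally, $T_{k/\ell,0}(t)$ equals~$t$ on the vacuum and has absolute value at
  least~$1/\ell$ on its orthogonal complement.  This gives~(3).
\end{proof}

With $\kappa$ as in Lemma~\ref{lem:regular}, we use the weights
\[
  k_\hbar\defeq\hbar+\hbar^2\kappa,\qquad 0<\hbar\le1.
\]
For the rotation trick we also need, for $0\le\vartheta\le\pi/2$, the maps
\[
  \alpha^\vartheta_{k,v}\defeq
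  (\beta_{v\cos\vartheta}\otimes\ID)\circ\alpha_{k,v\sin\vartheta}
  \colon C_0(\R)\to\HK\otimes\Comp.
\]

\begin{proposition}  \label{pro:asymptotic}
  There are equivariant asymptotic morphisms $\delta$ from $\HK$ to
  $C_0(\R)\otimes\Comp$ and $\phi$ from $\HK$ to
  $C([0,\pi/2],\HK\otimes\Comp)$ with
  \[
    \delta(\beta_v(f))=\bigl[\hbar\mapsto\alpha_{k_\hbar,v}(f)\bigr],\qquad
    \phi(\beta_v(f))=
    \bigl[\hbar\mapsto(\alpha^\vartheta_{k_\hbar,v}(f))_\vartheta\bigr].
  \]
  For each weight~$k$ there is a $*$-homomorphism
  $\omega_k\colon\HK\to\HK\otimes\Comp$ with
  $\omega_k(\beta_v(f))=\alpha^0_{k,v}(f)$.
\end{proposition}

\begin{proof}
  The functions in question are continuous in $\hbar$ and~$\vartheta$ by
  Lemma~\ref{lem:estimates}(1).  For~$\delta$, we apply
  Lemma~\ref{lem:universal} to the algebra of bounded functions of $(\hbar,t)$
  with values in the bounded operators on~$\Fock$, modulo those that tend to~$0$
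  for $\hbar\to0$ uniformly in~$t$.  The first relation in~\eqref{eq:relations}
  is the resolvent identity.  If $w$ is a linear combination of eigenvectors
  of~$\kappa$, then $\norm{k_\hbar^2w}\to0$.  So the second relation holds for
  such~$w$ by Lemma~\ref{lem:estimates}(2), and for all~$w$ by continuity.

  For~$\phi$ we argue in the same way, with functions of
  $(\hbar,\vartheta,t,\xi)$.  The value of $\alpha^\vartheta_{k,v}(f)$ at
  $(t,\xi)$ is $f(T-\psi^\vartheta(v))$, where
  \[
    T=\bigl(te_0+\cl(\xi)\bigr)\otimes\Gamma+1\otimes\BD_k,\qquad
    \psi^\vartheta(v)=\cos\vartheta\,\cl(v)\otimes\Gamma
    +\sin\vartheta\,1\otimes\psi(v).
  \]
  Here $\psi^\vartheta$ is a Clifford map, and
  \[
    (T-\psi^\vartheta(v))^2=1\otimes T_{k,v\sin\vartheta}(t')^2,\qquad
    t'^2\defeq t^2+\norm{\xi-v\cos\vartheta}^2.
  \]
  The resolvent of this square commutes with $\cl(w)\otimes\Gamma$.  Its
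  commutator with $1\otimes\psi(w)$ is estimated by
  Lemma~\ref{lem:estimates}(2).  So $\phi$ exists.  For $\vartheta=0$, the
  relations~\eqref{eq:relations} hold exactly, and we get~$\omega_k$.

  The algebra $E(\delta)$ is generated by $C_0((0,1],C_0(\R)\otimes\Comp)$ and the
  elements $e_v\defeq(\beta_v(R),(\alpha_{k_\hbar,v}(R))_\hbar)$.  We have
  $U_gk_\hbar U_g^*=k_\hbar+\hbar^2\Delta_g$, and this weight is at
  least~$\hbar$.  Hence Lemma~\ref{lem:estimates}(1) gives
  \begin{align*}
    \norm{(g\cdot e_v-e_{U_gv})(\hbar)}&\le\hbar\norm{\Delta_g}(1+\norm{v}),\\
    \norm{g\cdot e_v-g'\cdot e_v}
    &\le\norm{\Delta_g-\Delta_{g'}}(1+\norm{v})+\norm{U_gv-U_{g'}v}.
  \end{align*}
  So $G$ preserves $E(\delta)$ and acts continuously on it.  The same estimates
  hold for~$\phi$, because the maps $\beta_w\otimes\ID$ are contractive and
  $\psi^\vartheta$ is isometric.
\end{proof}

The algebra $\HK_X$ need not be proper, so we have no class $[\delta]$ in
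$\KK^G$ in general.  We do have one after pulling back to a proper $G$-space.

\begin{proposition}  \label{pro:Bott}
  Let $Y$ be a proper $G$-space.  Then
  $[\delta]\in\KK^{G\ltimes Y}\bigl(\HK_Y,(C_0(\R)\otimes\Comp)_Y\bigr)$ is
  invertible.
\end{proposition}

\begin{proof}
  We first make the weights invariant.  For $y\in Y$ and $x=p_Y(y)$, let
  \[
    \bar\kappa(y)\defeq
    \kappa+\int_{G^x}c(g^{-1}y)^2\,\Delta_g\,d\lambda^x(g),\qquad
    \bar k_\hbar(y)\defeq\hbar+\hbar^2\bar\kappa(y).
  \]
  The difference $\bar\kappa(y)-\kappa$ is bounded and norm continuous in~$y$.
  On $\dom\kappa$, the operator $\bar\kappa(y)$ is the average of the operators
  $U_g\kappa U_g^*$ for the probability measure $c(g^{-1}y)^2\,d\lambda^x(g)$.
  Hence $\bar\kappa(y)\ge0$ and $U_g\bar\kappa(y)U_g^*=\bar\kappa(gy)$.  By
  Lemma~\ref{lem:estimates}(1), the function
  $\hbar\mapsto\alpha_{\bar k_\hbar(y),0}(R)$ is continuous and differs from
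  $\alpha_{k_\hbar,0}(R)$ by at most $\hbar\norm{\bar\kappa(y)-\kappa}$.  It also
  depends continuously on~$y$, uniformly in~$\hbar$.

  Therefore, we get an equivariant $*$-homomorphism
  $\chi\colon C_0(\R)_Y\to E(\delta)_Y$ by
  \[
    \chi_y(f)\defeq
    \bigl(\beta_0(f),(\alpha_{\bar k_\hbar(y),0}(f))_\hbar\bigr).
  \]
  The maps $\alpha_{\bar k_1(y)/\ell,0}$ for $0<\ell\le1$ give an equivariant
  homotopy from $\ev_1\chi$ to~$\iota$ by Lemma~\ref{lem:estimates}(3).
  Thus~\eqref{eq:lift_class} yields
  \begin{equation}  \label{eq:right_inverse}
    [\delta]\circ[\beta_0]=[\iota].
  \end{equation}

  Let $\phi^\vartheta$ be the composite of~$\phi$ with evaluation
  at~$\vartheta$.  Then $\phi^{\pi/2}=(\beta_0\otimes\ID)\circ\delta$ and
  $[\phi^{\pi/2}]=[\phi^0]$.  Since
  $\omega_k(\beta_v(f))=(\beta_v\otimes\ID)(\alpha_{k,0}(f))$, the estimates above
  show that
  \[
    \chi'_y(a)\defeq\bigl(a,(\omega_{\bar k_\hbar(y)}(a))_\hbar\bigr)
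  \]
  defines an equivariant $*$-homomorphism $\HK_Y\to E(\phi^0)_Y$ with
  $\pi\chi'=\ID$.  The maps $\omega_{\bar k_1(y)/\ell}$ give an equivariant
  homotopy from $\ev_1\chi'$ to $\iota\colon\HK_Y\to(\HK\otimes\Comp)_Y$.  Hence
  \begin{equation}  \label{eq:left_inverse}
    [\beta_0\otimes\ID]\circ[\delta]=[\phi^0]=[\iota].
  \end{equation}
  The right hand sides of \eqref{eq:right_inverse}
  and~\eqref{eq:left_inverse} are invertible.  So $[\delta]$ has both a right
  and a left inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:Dirac}]
  The algebra $\HQ$ is nuclear and $\HQ_X$ is proper.  So the restriction
  of~$\delta$ to~$\HQ$ has a class
  \[
    d\defeq[\delta|_\HQ]\in\KK^G\bigl(\HQ_X,(C_0(\R)\otimes\Comp)_X\bigr)
    \cong\KK^G(\HQ_X,\Sigma\one).
  \]
  If $Y$ is a proper $G$-space, then $p_Y^*d$ is the composite of the inclusion
  $\HQ_Y\to\HK_Y$ and~$[\delta]$.  It is invertible by Propositions
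  \ref{pro:ideal} and~\ref{pro:Bott}.  Let $\ADir_0\defeq\Sigma\HQ$ and
  $\ADir\defeq C_0(X,\ADir_0)$.  The composite of $\Sigma d$ with the Bott
  isomorphism $\Sigma^2\one\cong\one$ is a proper Dirac morphism.
\end{proof}

\section{Induction from subgroupoids is not enough}
\label{sec:example}

Let $K\subseteq G$ be a locally closed subgroupoid that is proper and has a Haar
system.  Call such subgroupoids \emph{admissible}.  They include the proper open
subgroupoids and the compact subgroups of the isotropy groups.  Let $K^0$ be the
unit space of~$K$.  An algebra induced from~$K$ is an algebra over the proper
$G$-space $s^{-1}(K^0)/K$.  Let $\CI$ be the class of all $G$-algebras over
spaces of this form.  Then $\gen{\CI}\subseteq\Prop$.

Let $X\defeq\{1,2,\dotsc,\infty\}$ be a convergent sequence.  Let
$G\subseteq X\times\Z/2\times\R$ be the closed bundle of groups with fibres
\[
  G_n\defeq\{(j\bmod2,\ j/n)\mid j\in\Z\},\qquad
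  G_\infty\defeq\Z/2\times\R.
\]
Give $G_n$ the counting measure multiplied by $2/n$, and give $G_\infty$ the
product of counting measure and Lebesgue measure.  This is a Haar system by the
convergence of Riemann sums.

\begin{proposition}  \label{pro:example}
  For this groupoid, $\ADir\notin\gen{\CI}$.  Moreover, $\gen{\CI}$ is
  complementary neither to~$\CC$ nor to the subcategory of objects whose
  restrictions to all admissible subgroupoids vanish.
\end{proposition}

\begin{proof}
  Let $\sgn\in\KK^G(\one,\one)$ be the class of the sign character of~$\Z/2$,
  pulled back to~$G$.  Let $B\defeq C(X,M_{2^\infty})$, with the trivial action on
  the UHF algebra $M_{2^\infty}$.  Then $2$ is invertible in $\KK^G(B,B)$, and
  $(1-\sgn)^2=2(1-\sgn)$.  So
  \[
    F^*(A)\defeq(1-\sgn)\cdot\KK^G_*(A,B)
  \]
  is a natural direct summand of $\KK^G_*(A,B)$.  It is a cohomological functor
  that turns direct sums into products.  We claim that it vanishes on~$\CI$ and
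  hence on $\gen{\CI}$.

  Let $K$ be admissible.  Its fibres are compact groups.  So they are trivial
  over finite~$n$, and the fibre over~$\infty$ is contained in~$\Z/2$.  If
  $K=K^0$, then an algebra~$A$ induced from~$K$ is an algebra over the $G$-space
  $X\times\Z/2$.  The sign character becomes trivial over this space.  Hence
  $\sgn\otimes A=\ID_A$ and $F^*(A)=0$.

  Otherwise, $K\setminus K^0$ is a single point, and it is open in~$K$.  The range
  map of~$K$ is open because $K$ has a Haar system.  So $\infty$ is isolated
  in~$K^0$.  An algebra induced from~$K$ is then the direct sum of one of the
  previous kind and an algebra~$A$ that is annihilated by
  $C_0(X\setminus\{\infty\})$.  Consider a $C(X)$-linear representation of~$A$ on
  a Hilbert $B$-module.  For $a\in A$ and any vector~$\eta$, the function
  $\langle a\eta,a\eta\rangle\in B$ vanishes on the dense subset
  $X\setminus\{\infty\}$.  So the representation is zero, and
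  $\KK^G_*(A,B)=0$.  This proves the claim.

  Let $u\colon\one\to B$ be the unit map and
  $f\defeq(1-\sgn)\cdot u\Dirac\in F^0(\ADir)$.  Restriction to the subgroup
  $\Z/2\subseteq G_\infty$ factors through the pull-back to the proper $G$-space
  $G_\infty/(\Z/2)$.  Therefore, it makes $\Dirac$ invertible.  It maps
  $(1-\sgn)\cdot u$ to the non-zero element $1-\sgn$ of
  \[
    \KK^{\Z/2}(\C,M_{2^\infty})\cong R(\Z/2)[1/2],
  \]
  where $R(\Z/2)$ is the representation ring.  So $f$ has non-zero restriction
  to~$\Z/2$.  In particular, $F^0(\ADir)\neq0$ and $\ADir\notin\gen{\CI}$.

  Objects of either subcategory in the statement restrict to~$0$ on~$\Z/2$.  If
  one of them were complementary to $\gen{\CI}$, there would be an exact triangle
  $\Sigma N\to P\to\ADir\to N$ with $P\in\gen{\CI}$ and with $N$ restricting
  to~$0$.  Since $F^0(P)=0$, the morphism~$f$ would factor through~$N$.  Then its
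  restriction to~$\Z/2$ would vanish, which is a contradiction.
\end{proof}

\end{document}
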